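\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The stochastic incompressible limit]{A short proof of the incompressible limit for stochastically forced compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit, Feireisl and Hofmanov\'a on the low Mach number limit of the stochastically forced isentropic Navier--Stokes system on the torus, with ill-prepared data. We test the momentum equation with the Lie bracket of the acoustic displacement and a solenoidal field. This one computation shows, on the original probability space, that the low-frequency solenoidal part of the momentum solves the incompressible equation up to a vanishing error. Prokhorov's theorem then suffices to pass to the limit.
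\end{abstract}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q30}
\keywords{Compressible fluids, stochastic Navier--Stokes equations, incompressible limit, martingale solution, corrector}

\maketitle

\section{Introduction}

A fluid that moves much more slowly than sound should be nearly incompressible. Klainerman and Majda \cite{KM} justified this for smooth flows. For the global weak solutions of Lions \cite{Li}, it was proved by Lions and Masmoudi \cite{LM1,LM2}, Desjardins and Grenier \cite{DG}, and Desjardins et al.\ \cite{DGLM}. In a periodic box, ill-prepared data produce sound waves of order one that do not disperse. The velocity then converges only weakly, and one must show that the waves contribute nothing but a gradient to the convective term.

We consider this problem with a random force. Let $\T^N=(\mathbb R/2\pi\mathbb Z)^N$, $N=2,3$, and $Q=(0,T)\times\T^N$. The density $\vr$ and the velocity $u$ obey
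\begin{equation}\label{eq:comp}
\begin{aligned}
\dd\vr+\diver(\vr u)\,\dd t&=0,\\
\dd(\vr u)+\big[\diver(\vr u\otimes u)-\nu\Delta u-(\lambda+\nu)\nabla\diver u+\eps^{-2}\nabla\vr^\gamma\big]\dd t&=\Phi(\vr,\vr u)\,\dd W,
\end{aligned}
\end{equation}
where $\eps\in(0,1)$, $\gamma>N/2$, $\nu>0$, $\lambda+\frac23\nu\ge0$, and $\Phi$ is affine in the momentum. With $\cP$ the Helmholtz projection, the limit system is
\begin{equation}\label{eq:inc}
\dd u+\big[\diver(u\otimes u)-\nu\Delta u+\nabla\pi\big]\dd t=\cP\Phi(1,u)\,\dd W,\qquad \diver u=0.
\end{equation}

Breit, Feireisl and Hofmanov\'a \cite{BFH} proved that the finite energy weak martingale solutions of \eqref{eq:comp}, constructed in \cite{BH}, converge in law to martingale solutions of \eqref{eq:inc}; see also \cite[Chapter 8]{BFHbook}. Their proof first moves to a new probability space by the Jakubowski--Skorokhod theorem and rederives \eqref{eq:comp} there. It then establishes strong convergence of $\cP u_\eps$, splits the error in the convective term into eight products, and treats the last of these through the acoustic system. The noise is identified by its quadratic and cross variations. Other approaches need additional structure: Mensah \cite{Me} uses dispersion on $\mathbb R^3$, and the relative energy method of \cite{BFH2} needs a strong solution of the limit problem.

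We remove the sound waves before taking any limit. Let $S$ be a Fourier truncation, and set
\[
w=S(\vr u),\qquad v=\cP w,\qquad \zeta=-\nabla\Delta^{-1}S(\vr-1).
\]
We call $\zeta$ the acoustic displacement, because $\partial_t\zeta=w-v$. It is small, because $\vr-1$ is. For a solenoidal field $\varphi$, the Lie bracket $[\zeta,\varphi]=\zeta\cdot\nabla\varphi-\varphi\cdot\nabla\zeta$ satisfies
\[
\big\langle w,\partial_t[\zeta,\varphi]\big\rangle=\langle w\otimes w-v\otimes v,\nabla\varphi\rangle,
\qquad
\big\langle S\vr,\diver[\zeta,\varphi]\big\rangle=0.
\]
So if we test the momentum equation with $S[\zeta,\varphi]$, the time derivative produces the whole acoustic part of the convective term, the singular part of the pressure drops out, and every other term is small. Hence $v$ is an approximate solution of \eqref{eq:inc}. From then on the argument is the one used for Galerkin approximations of the incompressible equation. It takes place in a Polish space and needs no representation theorem.

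The closest earlier idea is the local method of Lions and Masmoudi \cite{LM2}, on which \cite{BFH} also relies. We take from it the regularization in space, the integration by parts in time, and the cancellation $\langle r,\varphi\cdot\nabla r\rangle=0$. Correctors for fast oscillations are classical \cite{Ev,Sch}, as are test functions built from $\nabla\Delta^{-1}\vr$ \cite{Li}. The probabilistic tools are standard too: see \cite{FG} for compactness, \cite{KP} for passing to the limit in stochastic integrals by discretization, and \cite{GK} for the use of pathwise uniqueness. Our contribution is the single corrector $S[\zeta,\varphi]$ for all acoustic interactions, and the shorter proof that it allows.

Section \ref{sec:frame} contains the definitions and statements. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}, and its two-dimensional refinement in Section \ref{sec:2d}. The appendix, on which no proof depends, explains why that refinement is stated in probability.

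\section{Mathematical framework and the main result}\label{sec:frame}

We write $\|\cdot\|_q$ for the norm of $L^q(\T^N)$ and $L^r_tX$ for $L^r(0,T;X)$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2(\T^N)$ pairing, and $\langle a\otimes b,\nabla\varphi\rangle=\langle a,b\cdot\nabla\varphi\rangle$. The operator $\Delta^{-1}$ is taken to vanish on constants, $\cQ=\nabla\Delta^{-1}\diver$, and $\cP=\mathrm{Id}-\cQ$. The subscript $\diver$ marks spaces of solenoidal fields.

The cylindrical Wiener process $W=\sum_k\beta_ke_k$ is identified with the sequence $(\beta_k)_{k\ge1}$ of independent Brownian motions. It is thus a random variable in the Polish space $\cX_W=C([0,T])^{\mathbb N}$. The noise is that of \cite{BFH}:
\[
\Phi(\vr,m)e_k=g_k=h_k(\cdot,\vr)+\alpha_km,
\]
with constants $\alpha_k$ and $C^1$ vector fields $h_k$ such that, for $\rho\geq0$,
\begin{equation}\label{eq:noise}
\begin{gathered}
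\sum_k\alpha_k^2<\infty,\qquad
\sum_k|h_k(x,\rho)|^2\le C(\rho^2+\rho^{\gamma+1}),\\
\sum_k|\partial_\rho h_k(x,\rho)|^2\le C(1+\rho^{\gamma-1}).
\end{gathered}
\end{equation}
We omit the variable $x$ in $h_k$. Filtrations are complete and right-continuous.

\subsection{The concept of solution and the main result}

Put
\[
m=\vr u,\qquad H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1},\qquad
\mathcal E=\int_{\T^N}\Big(\frac{|m|^2}{2\vr}+\frac{H(\vr)}{\eps^2}\Big)\dd x .
\]
The following is the solution class of \cite{BFH}, without the properties that we do not need.

\begin{definition}\label{def:comp}
A \emph{finite energy weak martingale solution} of \eqref{eq:comp} with initial law $\Lambda_\eps$ consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and adapted processes $\vr\ge0$ and $u$ with the following properties.
\begin{itemize}
\item[(a)] Almost surely $\vr\in C_w([0,T];L^\gamma)$, $m\in C_w([0,T];L^{2\gamma/(\gamma+1)})$ and $u\in L^2_tW^{1,2}$. The law of $(\vr(0),m(0))$ is $\Lambda_\eps$.
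\item[(b)] Both equations in \eqref{eq:comp} hold when tested with smooth functions of $x$ and integrated over $[0,t]$, $t\le T$.
\item[(c)] For every $p\in[1,\infty)$, with $c(p,T)$ independent of $\eps$,
\begin{equation}\label{eq:energy}
\E\sup_{t\le T}\mathcal E(t)^p+\E\Big(\int_Q\nu|\nabla u|^2+(\lambda+\nu)|\diver u|^2\Big)^p\le c(p,T)\,\E\big[\mathcal E(0)^p+1\big].
\end{equation}
\end{itemize}
\end{definition}

For an adapted process $f$ and a smooth solenoidal field $\varphi$, define the residual in \eqref{eq:inc} by
\begin{equation}\label{eq:R}
\begin{aligned}
R_t(f,W)={}&\langle f(t)-f(0),\varphi\rangle-\int_0^t\big(\langle f\otimes f,\nabla\varphi\rangle+\nu\langle f,\Delta\varphi\rangle\big)\dd s\\
&-\sum_k\int_0^t\langle h_k(1)+\alpha_kf,\varphi\rangle\,\dd\beta_k .
\end{aligned}
\end{equation}

\begin{definition}\label{def:inc}
A \emph{weak martingale solution} of \eqref{eq:inc} consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and an adapted process $u$ with paths in $C_w([0,T];L^2_{\diver})\cap L^2_tW^{1,2}$. We require that $\|u\|_{L^\infty_tL^2}$ and $\|u\|_{L^2_tW^{1,2}}$ have moments of all orders, and that $R_t(u,W)=0$ a.s.\ for all $t$ and all smooth solenoidal $\varphi$. If the basis and $W$ are prescribed, $u$ is called a \emph{pathwise solution}.
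\end{definition}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Borel probability measure on $L^2(\T^N)$, and let $\Lambda_\eps$ be Borel probability measures on $L^\gamma\times L^{2\gamma/(\gamma+1)}$. Assume that, with $M$ and $C(p)$ independent of $\eps$,
\begin{gather*}
\Lambda_\eps\big\{(\rho,q):\ \rho\ge 1/M,\ |\rho-1|\le M\eps\big\}=1,\\
\int\big\||q|^2/\rho\big\|_1^p\,\dd\Lambda_\eps(\rho,q)\le C(p)\quad\text{for all }p\in[1,\infty).
\end{gather*}
Assume also that the second marginal of $\Lambda_\eps$ converges weakly to $\Lambda$ on $L^{2\gamma/(\gamma+1)}$. Let $(\vr_\eps,u_\eps,W_\eps)$ be finite energy weak martingale solutions of \eqref{eq:comp} with initial laws $\Lambda_\eps$, each on its own stochastic basis. Then
\[
\E\sup_{t\le T}\|\vr_\eps(t)-1\|_\gamma^p\to0\qquad\text{for all }p\in[1,\infty),
\]
so that $\vr_\eps\to1$ in law on $L^\infty(0,T;L^\gamma)$. Every sequence $\eps\to0$ has a subsequence along which
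\[
u_\eps\to u\quad\text{in law on}\quad\big(L^2(0,T;W^{1,2}),\mathrm{weak}\big),
\]
where $u$ is a weak martingale solution of \eqref{eq:inc} with initial law $\Lambda\circ\cP^{-1}$.
\end{theorem}

\begin{theorem}\label{thm:2d}
In Theorem \ref{thm:main}, let $N=2$ and let $\Lambda$ be the Dirac mass at $u_0\in L^2(\T^2)$. Suppose that all the solutions share one stochastic basis and one Wiener process $W$. Let $u$ be the pathwise solution of \eqref{eq:inc} with $u(0)=\cP u_0$. Then $u_\eps\to u$ in probability in the weak topology, that is,
\[
\mathbb P(u_\eps-u\notin U)\to0
\]
for every weakly open neighbourhood $U$ of $0$ in $L^2(0,T;W^{1,2})$. Along a subsequence, almost surely, $\vr_\eps\to1$ in $L^\infty(0,T;L^\gamma)$ and $u_\eps\to u$ in $\mathcal D'(Q)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} is \cite[Theorem 2.10]{BFH}, with two points made explicit. First, the proof there also extracts a subsequence; the whole family converges whenever \eqref{eq:inc} has uniqueness in law. Second, $u(0)$ is solenoidal, so its law is $\Lambda\circ\cP^{-1}$. This equals $\Lambda$ whenever $\Lambda$ is a possible initial law for \eqref{eq:inc}.

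Theorem \ref{thm:2d} covers the data of \cite[Theorem 2.11]{BFH}, where weak convergence is asserted almost surely. The proof there arrives at convergence in probability and then takes it to be almost sure. That last step fails for the weak topology. Proposition \ref{prop:as} shows that almost sure weak convergence is false in general, even along subsequences.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For random variables $X_\eps$, we write $X_\eps=O(a_\eps)$ if $\E|X_\eps|^p\le C_p\,a_\eps^p$ for every $p\in[1,\infty)$ and all small $\eps$. H\"older's inequality gives $O(a_\eps)O(b_\eps)=O(a_\eps b_\eps)$. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:BDG}
\sup_t\sum_k|f_k(t)|^2=O(a_\eps^2)\quad\Longrightarrow\quad\sup_t\Big|\sum_k\int_0^tf_k\,\dd\beta_k\Big|=O(a_\eps).
\end{equation}
We call $X_\eps$ \emph{negligible} if $X_\eps=O(\eps^a)$ for some $a>0$. Set
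\[
K=1+|\log\eps| .
\]
A negligible quantity remains negligible after multiplication by any power of $K$. Constants may depend on the test function $\varphi$. We drop the index $\eps$ in Sections \ref{sec:bounds} and \ref{sec:acoustic}.

\subsection{Uniform bounds}\label{sec:bounds}

Separating the linear part of the pressure, we write the momentum equation, for smooth $\psi$, as
\begin{equation}\label{eq:mom}
\dd\langle m,\psi\rangle=-\langle\F,\nabla\psi\rangle\,\dd t+\frac{\gamma}{\eps^2}\langle\vr,\diver\psi\rangle\,\dd t+\sum_k\langle g_k,\psi\rangle\,\dd\beta_k,
\end{equation}
where
\[
\F=-\vr u\otimes u+\nu\nabla u+\Big((\lambda+\nu)\diver u-\frac{\gamma-1}{\eps^2}H(\vr)\Big)\mathbb I .
\]
Let $\gamma'$ be the exponent conjugate to $\gamma$. Since $\gamma>N/2$, we have $W^{1,2}\hookrightarrow L^{2\gamma'}$.

\begin{lemma}\label{lem:bounds}
We have
\begin{gather}
\sup_t\big(\|\vr-1\|_1+\|\vr-1\|_\gamma^\gamma\big)=O(\eps),\label{eq:rho}\\
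\|\sqrt\vr\,u\|_{L^\infty_tL^2}+\sup_t\|m\|_1+\|u\|_{L^2_tW^{1,2}}+\|\F\|_{L^1(Q)}=O(1),\label{eq:u}\\
\sup_t\sum_k\|h_k(\vr)-h_k(1)\|_1^2=O(\eps^2),\qquad\sup_t\sum_k\|g_k\|_1^2=O(1).\label{eq:g}
\end{gather}
\end{lemma}

\begin{proof}
The function $H(\rho)$ is comparable to $|\rho-1|^2$ on bounded subsets of $[0,\infty)$, and to $|\rho-1|^\gamma$ on $[2,\infty)$. Hence $\mathcal E(0)=O(1)$, and \eqref{eq:energy} gives
\[
\sup_t\mathcal E+\|\nabla u\|_{L^2(Q)}=O(1).
\]
The same comparison, with $|\rho-1|\le\eps+|\rho-1|^2/\eps$ used on $[0,2]$, yields
\[
|\rho-1|+|\rho-1|^\gamma\le C\big(\eps+H(\rho)/\eps\big).
\]
This proves \eqref{eq:rho}.

The bounds on $\sqrt\vr\,u$ and $\F$ follow from the energy, and $\|m\|_1\le\|\vr\|_1^{1/2}\|\sqrt\vr\,u\|_2$. The spatial mean $\bar u$ of $u$ satisfies $\bar u\int\vr=\int m-\int\vr(u-\bar u)$. By conservation of mass, $\int\vr\ge|\T^N|/M$. The Sobolev--Poincar\'e inequality therefore gives
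\[
|\bar u|\le C\big(\|m\|_1+\|\vr\|_\gamma\|\nabla u\|_2\big),
\]
which completes the proof of \eqref{eq:u}.

Finally, \eqref{eq:noise} gives
\[
\Big(\sum_k|h_k(\rho)-h_k(1)|^2\Big)^{1/2}\le C\big(1+\rho^{\frac{\gamma-1}2}\big)|\rho-1|\le C\big(|\rho-1|+|\rho-1|^\gamma\big).
\]
Minkowski's inequality and \eqref{eq:rho} yield the first bound in \eqref{eq:g}. The second follows from the first, \eqref{eq:noise} and \eqref{eq:u}.
\end{proof}

For $j\ge1$, let $S_j$ be the projection onto the Fourier modes $|\xi|\le j$. It is symmetric and commutes with derivatives and with $\cP$. Each Fourier coefficient of $f$ is bounded by $C\|f\|_1$, so
\begin{equation}\label{eq:bern}
\|S_jf\|_{C^1}+\|\nabla\Delta^{-1}S_jf\|_{C^1}\le Cj^{N+1}\|f\|_1 .
\end{equation}
Plancherel's theorem gives
\begin{equation}\label{eq:tail}
\|f-S_jf\|_{W^{l-1,2}}\le j^{-1}\|f\|_{W^{l,2}} .
\end{equation}
We put $S=S_K$ and
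\[
w=Sm,\qquad v=\cP w .
\]
These are continuous adapted processes with values in a finite-dimensional space.

\begin{lemma}\label{lem:w}
We have
\begin{gather}
\sup_t\|w\|_2+\|w\|_{L^2_tW^{1,2}}=O(1),\label{eq:w}\\
\|u-w\|_{L^2(Q)}+\|\vr u\otimes u-w\otimes w\|_{L^1(Q)}=O(1/K).\label{eq:uw}
\end{gather}
The bound \eqref{eq:w} also holds for $v$.
\end{lemma}

\begin{proof}
By H\"older's inequality and $(\sqrt\vr-1)^2\le|\vr-1|$,
\[
\|m-u\|_1\le\|\vr-1\|_\gamma\|u\|_{\gamma'},\qquad
\|m-\sqrt\vr\,u\|_1\le\|\vr-1\|_1^{1/2}\|\sqrt\vr\,u\|_2 .
\]
By \eqref{eq:bern} and Lemma \ref{lem:bounds}, the norms $\|w-Su\|_{L^2_tW^{1,2}}$ and $\|w-S(\sqrt\vr\,u)\|_{L^\infty_tL^2}$ are therefore negligible. This gives \eqref{eq:w}. Together with \eqref{eq:tail}, it also gives the bound on $u-w$. The remaining bound follows from
\[
\|\vr u\otimes u-w\otimes w\|_1\le\|\vr-1\|_\gamma\|u\|_{2\gamma'}^2+\|u-w\|_2\big(\|u\|_2+\|w\|_2\big).\qedhere
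\]
\end{proof}

\subsection{Acoustic displacement}\label{sec:acoustic}

Let $\zeta=-\nabla\Delta^{-1}S(\vr-1)$. The continuity equation reads $\partial_tS\vr=-\diver w$. Thus $\zeta$ is adapted and $C^1$ in time, and
\begin{equation}\label{eq:zeta}
\partial_t\zeta=\cQ w=w-v,\qquad\nabla\diver\zeta=-\nabla S\vr .
\end{equation}
By \eqref{eq:bern} and \eqref{eq:rho}, $\sup_t\|\zeta\|_{C^1}$ is negligible. The next proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
For every smooth solenoidal field $\varphi$, the quantity
\[
\sup_{t\le T}\Big|\int_0^t\langle w\otimes w-v\otimes v,\nabla\varphi\rangle\,\dd s\Big|
\]
is negligible.
\end{proposition}

\begin{proof}
Write $[a,\varphi]=a\cdot\nabla\varphi-\varphi\cdot\nabla a$ and set
\[
\psi=S[\zeta,\varphi].
\]
This process is adapted and $C^1$ in time, and it takes values in the finite-dimensional range of $S$. Applying \eqref{eq:mom} to a basis of that range and using the product rule, we obtain
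\begin{equation}\label{eq:test}
\begin{aligned}
&\int_0^t\langle m,\partial_t\psi\rangle\,\dd s+\frac\gamma{\eps^2}\int_0^t\langle\vr,\diver\psi\rangle\,\dd s\\
&\qquad=\langle m,\psi\rangle\Big|_0^t+\int_0^t\langle\F,\nabla\psi\rangle\,\dd s-\sum_k\int_0^t\langle g_k,\psi\rangle\,\dd\beta_k .
\end{aligned}
\end{equation}
By \eqref{eq:bern}, $\sup_t\|\psi\|_{C^1}\le CK^{N+1}\sup_t\|\zeta\|_{C^1}$ is negligible. By \eqref{eq:u}, \eqref{eq:g} and \eqref{eq:BDG}, so is the supremum in $t$ of the absolute value of the right-hand side. It remains to compute the two terms on the left.

Since $\diver\varphi=0$, we have $\diver[\zeta,\varphi]=-\varphi\cdot\nabla\diver\zeta=\varphi\cdot\nabla S\vr$. Hence the singular term vanishes:
\[
\langle\vr,\diver\psi\rangle=\langle S\vr,\varphi\cdot\nabla S\vr\rangle=0 .
\]

For the other term, put $z=\partial_t\zeta=w-v$. The matrix $\nabla z$ is symmetric, because $z$ is a gradient. As $\varphi$ and $v$ are solenoidal,
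\[
\langle z,\varphi\cdot\nabla z\rangle=0,\qquad
\langle v,\varphi\cdot\nabla z\rangle=\langle\varphi,v\cdot\nabla z\rangle=-\langle z,v\cdot\nabla\varphi\rangle .
\]
Therefore
\[
\langle m,\partial_t\psi\rangle=\langle w,[z,\varphi]\rangle=\langle w\otimes z+z\otimes v,\nabla\varphi\rangle=\langle w\otimes w-v\otimes v,\nabla\varphi\rangle .\qedhere
\]
\end{proof}

Let $Jf(t)=\int_0^tf\,\dd s$. We can now show that $v$ nearly solves \eqref{eq:inc}, and that it is close to $u$ after integration in time.

\begin{corollary}\label{cor:approx}
For every solenoidal trigonometric polynomial $\varphi$,
\begin{equation}\label{eq:approx}
\sup_t|R_t(v,W)|=O(1/K).
\end{equation}
Moreover,
\begin{equation}\label{eq:J}
\sup_t\|J(u-v)(t)\|_2=O(1/K).
\end{equation}
\end{corollary}

\begin{proof}
For small $\eps$ we have $\cP S\varphi=\varphi$. Then $\langle m,\varphi\rangle=\langle v,\varphi\rangle$ and $\langle w,\Delta\varphi\rangle=\langle v,\Delta\varphi\rangle$. Equation \eqref{eq:mom} with $\psi=\varphi$ becomes
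\begin{align*}
R_t(v,W)={}&\int_0^t\big(\langle\vr u\otimes u-v\otimes v,\nabla\varphi\rangle+\nu\langle u-w,\Delta\varphi\rangle\big)\dd s\\
&+\sum_k\int_0^t\langle h_k(\vr)-h_k(1),\varphi\rangle\,\dd\beta_k .
\end{align*}
The first integral is $O(1/K)$ by \eqref{eq:uw} and Proposition \ref{prop:key}. The stochastic term is $O(\eps)$ by \eqref{eq:g} and \eqref{eq:BDG}. Both bounds hold for the supremum in $t$, which proves \eqref{eq:approx}.

By \eqref{eq:zeta}, $J(u-v)=J(u-w)+\zeta-\zeta(0)$. Now \eqref{eq:J} follows from \eqref{eq:uw}.
\end{proof}

\subsection{Compactness}\label{sec:compact}

We restore the index $\eps$ and fix a sequence $\eps\to0$. From now on $\varphi$ is a solenoidal trigonometric polynomial. Our path space is the separable Banach space
\[
\cX=C([0,T];W^{-1,2}_{\diver}).
\]

\begin{proposition}\label{prop:tight}
The laws of $v_\eps$ are tight on $\cX$, and for small $\eps$
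\begin{equation}\label{eq:incr}
\E|\langle v_\eps(t)-v_\eps(s),\varphi\rangle|^2\le C|t-s|+CK^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:R}, $Y_\eps=\langle v_\eps,\varphi\rangle-R(v_\eps,W_\eps)$ is an It\^o process. Its initial value, its drift and the $\ell^2$ norm of its diffusion coefficient are at most $C(1+\sup_t\|v_\eps\|_2^2)=O(1)$. Hence
\[
\E|Y_\eps(t)-Y_\eps(s)|^4\le C|t-s|^2 ,
\]
and $(Y_\eps)$ is tight on $C([0,T])$ by Kolmogorov's criterion. By \eqref{eq:approx}, the sequence $\langle v_\eps,\varphi\rangle$ is also tight and satisfies \eqref{eq:incr}.

It follows that $(S_jv_\eps)_\eps$ is tight on $\cX$ for each $j$. By \eqref{eq:tail} and \eqref{eq:w}, $\E\|v_\eps-S_jv_\eps\|_\cX\le C/j$ uniformly in $\eps$. So $(v_\eps)$ is tight.
\end{proof}

By Prokhorov's theorem, along a subsequence,
\[
(v_\eps,W_\eps)\to(u,W)\quad\text{in law on}\quad\cX\times\cX_W ,
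\]
where $(u,W)$ is the canonical process under the limit law. The functionals
\[
\sup_t\|f(t)\|_2=\sup_j\sup_t\|S_jf(t)\|_2,\qquad
\|f\|_{L^2_tW^{1,2}}=\sup_j\|S_jf\|_{L^2_tW^{1,2}}
\]
are lower semicontinuous on $\cX$. By the portmanteau theorem, $u$ inherits the moment bounds \eqref{eq:w}, and it inherits \eqref{eq:incr} without the term $CK^{-2}$. Its paths are bounded in $L^2$ and continuous in $W^{-1,2}_{\diver}$, so they lie in $C_w([0,T];L^2_{\diver})$.

\subsection{Identification of the limit}\label{sec:ident}

We give the limit space the usual augmentation of the filtration generated by $(u,W)$.

\begin{proposition}\label{prop:ident}
The pair $(u,W)$ is a weak martingale solution of \eqref{eq:inc} with initial law $\Lambda\circ\cP^{-1}$.
\end{proposition}

\begin{proof}
For every $s$, the increments of $W_\eps$ after time $s$ are independent of $(v_\eps,W_\eps)|_{[0,s]}$. Independence passes to limits in law. By continuity of the paths, it also survives the augmentation. So $W$ is a cylindrical Wiener process for the chosen filtration.

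For small $\eps$ we have $\langle v_\eps(0),\varphi\rangle=\langle m_\eps(0),\varphi\rangle$. Hence $\langle u(0),\varphi\rangle$ has the law of $\langle q,\varphi\rangle=\langle\cP q,\varphi\rangle$ under $\Lambda(\dd q)$. Since the $\varphi$ form a dense linear subspace of $L^2_{\diver}$, the law of $u(0)$ is $\Lambda\circ\cP^{-1}$.

To obtain the equation, fix $t$ and $\varphi$. For $j\in\mathbb N$ let $t_i=it/j$. Define $R^j(f,W)$ from $R_t(f,W)$ by replacing $f\otimes f$ with $S_jf\otimes S_jf$, and the stochastic term with the finite sum
\[
\sum_{k=1}^j\sum_{i=0}^{j-1}\langle h_k(1)+\alpha_kf(t_i),\varphi\rangle\big(\beta_k(t_{i+1})-\beta_k(t_i)\big).
\]
Then $R^j$ is a continuous function on $\cX\times\cX_W$.

Let $f$ be $v_\eps$ or $u$, with the corresponding Wiener process. By \eqref{eq:tail}, the first replacement costs at most $Cj^{-1}\|f\|^2_{L^2_tW^{1,2}}$. By It\^o's isometry and \eqref{eq:w}, the mean square cost of the second is at most
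\[
C\sum_{k>j}\big(\|h_k(1)\|_1^2+\alpha_k^2\big)+C\sup_{|r-s|\le T/j}\E|\langle f(r)-f(s),\varphi\rangle|^2 .
\]
In view of \eqref{eq:noise} and \eqref{eq:incr}, there are numbers $\eta_j\to0$, independent of $\eps$, such that
\[
\E|(R_t-R^j)(v_\eps,W_\eps)|\le\eta_j+C/K,\qquad\E|(R_t-R^j)(u,W)|\le\eta_j .
\]
The portmanteau theorem and \eqref{eq:approx} now give
\[
\E|R_t(u,W)|\le\eta_j+\liminf_{\eps\to0}\E|R^j(v_\eps,W_\eps)|\le2\eta_j .
\]
Letting $j\to\infty$, we find $R_t(u,W)=0$ a.s. By density this extends to all smooth solenoidal $\varphi$.
\end{proof}

It remains to return from $v_\eps$ to $u_\eps$.

\begin{lemma}\label{lem:weak}
Let $f_n$ and $f$ be random variables in $\mathcal H=L^2_tW^{1,2}$ with $\sup_n\E\|f_n\|_{\mathcal H}<\infty$. Suppose that $Jf_n\to Jf$ in law on $C([0,T];W^{-1,2})$. Then
\[
\limsup_n\mathbb P(f_n\in A)\le\mathbb P(f\in A)\quad\text{for every weakly closed }A\subset\mathcal H,
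\]
and $\E G(f_n)\to\E G(f)$ for every bounded weakly continuous $G:\mathcal H\to\mathbb R$.
\end{lemma}

\begin{proof}
Let $B_r$ be the closed ball of radius $r$ about $0$ in $\mathcal H$. The set $A\cap B_r$ is weakly compact, and $J$ is bounded and linear. So $J(A\cap B_r)$ is weakly compact, and in particular closed, in $C([0,T];W^{-1,2})$. Since $J$ is injective,
\[
\limsup_n\mathbb P(f_n\in A)\le\mathbb P\big(Jf\in J(A\cap B_r)\big)+C/r\le\mathbb P(f\in A)+C/r .
\]
Let $r\to\infty$. For the last claim we may assume $0\le G\le1$. Apply the first claim to the sets $\{G\ge s\}$ and integrate over $s\in(0,1)$. Fatou's lemma gives $\limsup_n\E G(f_n)\le\E G(f)$. The same argument applies to $1-G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convergence of the density follows from \eqref{eq:rho}. Along the subsequence of Section \ref{sec:compact}, $Jv_\eps\to Ju$ in law. By \eqref{eq:J}, also $Ju_\eps\to Ju$ in law. Lemma \ref{lem:weak} and \eqref{eq:u} show that $u_\eps\to u$ in law for the weak topology. Proposition \ref{prop:ident} identifies $u$.
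\end{proof}

\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

We use the classical well-posedness of \eqref{eq:inc} for $N=2$: on any stochastic basis with a cylindrical Wiener process, each initial value in $L^2_{\diver}$ has exactly one pathwise solution. See \cite[Theorem 2.4]{CM}. The class considered there consists of processes continuous in $L^2$. For $N=2$, the It\^o formula \cite[Theorem 4.2.5]{PR} gives this continuity for the solutions of Definition \ref{def:inc}, as well as the moments of all orders.

Let $u$ be the pathwise solution with $u(0)=\cP u_0$. Along any sequence $\eps\to0$, the triples $(v_\eps,u,W)$ are tight on $\cX\times\cX\times\cX_W$. Let $(u^1,u^2,\widetilde W)$ be a limit in law, with the augmented filtration generated by all three components.

The proof of Proposition \ref{prop:ident} applies to $(u^1,\widetilde W)$. It also applies to $(u^2,\widetilde W)$, because the constant sequence $u$ has zero residual and satisfies \eqref{eq:w} and \eqref{eq:incr}. Thus $u^1$ and $u^2$ are pathwise solutions with the same noise and the same initial value. By uniqueness, $u^1=u^2$ a.s.

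Consequently $\|v_\eps-u\|_\cX\to0$ in law, and hence in probability. By \eqref{eq:J}, $J(u_\eps-u)\to0$ in probability in $C([0,T];W^{-1,2})$. Lemma \ref{lem:weak}, applied to $u_\eps-u$, the limit $0$ and the complement of $U$, gives the first claim. Along a subsequence, $J(u_\eps-u)$ and $\sup_t\|\vr_\eps-1\|_\gamma$ tend to zero almost surely. This gives the second claim. \qed

\appendix
\section{Failure of almost sure weak convergence}

A weakly convergent sequence is bounded. The following example therefore shows that, in Theorem \ref{thm:2d}, convergence in probability cannot be improved to almost sure weak convergence along any sequence. The reason is that the noise drives sound waves of different frequencies almost independently.

\begin{proposition}\label{prop:as}
Let $N=2$, $\gamma=4$, $\chi=\cos x_1$ and $\Phi(\vr,m)\,\dd W=\vr\nabla\chi\,\dd\beta_1$. Let $\eps_n\to0$, and let $(\vr_n,u_n)$ be solutions as in Theorem \ref{thm:2d} that start from $(\vr,m)=(1,0)$. Then $\sup_n\|u_n\|_{L^2_tW^{1,2}}=\infty$ almost surely.
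\end{proposition}

\begin{proof}
We drop the index $n$ where possible. Below, $C$ is deterministic, and $o(1)$ denotes random variables tending to zero in $L^1(\Omega)$.

\emph{Step 1: the velocity controls the flux.} Let the superscript $\kappa$ denote convolution with the Fej\'er kernel of order $\kappa$. Put $\psi=\nabla\Delta^{-1}(\vr^\kappa-1)$. Then
\[
\diver\psi=\vr^\kappa-1,\qquad\partial_t\psi=-\cQ m^\kappa,\qquad\|\psi\|_{W^{1,4}}\le C\|\vr-1\|_4 ,
\]
with $C$ independent of $\kappa$. Testing the momentum equation with $\psi$, as in \eqref{eq:test}, gives
\[
\eps^{-2}\int_Q\vr^4(\vr^\kappa-1)=\int_0^T\langle m,\cQ m^\kappa\rangle\,\dd t+r_\kappa\le\|m\|_{L^2(Q)}^2+|r_\kappa| .
\]
Here $r_\kappa$ collects the endpoint, convective, viscous and stochastic terms. We have $W^{1,4}\hookrightarrow L^\infty$ and $\|\vr u\otimes u\|_{4/3}\le\|\vr\|_4\|u\|_4^2$. So Lemma \ref{lem:bounds} gives $\E|r_\kappa|\le C\eps^{1/4}$, uniformly in $\kappa$.

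Let $\kappa\to\infty$ and use Fatou's lemma, both on $Q$ and on $\Omega$. Since $\int(\vr-1)=0$ and $H(\rho)\le(\rho^4-1)(\rho-1)$, we obtain
\[
\eps^{-2}\int_QH(\vr)\le\|m\|^2_{L^2(Q)}+o(1).
\]
Moreover $\|m-u\|_2\le\|\vr-1\|_4\|u\|_4$, so $\|m-u\|_{L^2(Q)}$ is negligible. It follows that
\begin{equation}\label{eq:flux}
\|\F\|_{L^1(Q)}+\|m\|_{L^1(Q)}\le C\big(1+\|u\|^2_{L^2_tW^{1,2}}\big)+o(1).
\end{equation}

\emph{Step 2: one acoustic mode.} Let $a=\langle\vr,\chi\rangle$, $y=\langle m,\nabla\chi\rangle$ and $\sigma=2/\eps$. Then $a(0)=y(0)=0$ and $a'=y$. By \eqref{eq:mom},
\[
\dd y+\sigma^2a\,\dd t=-\langle\F,\nabla^2\chi\rangle\,\dd t+\langle\vr,|\nabla\chi|^2\rangle\,\dd\beta_1 .
\]
Multiply by $\theta(t)=(T-t)\sin\sigma t$ and integrate over $[0,T]$. After integration by parts, the left-hand side equals
\[
2\int_0^Ty\sin\sigma t\,\dd t-a(T)\sin\sigma T ,
\]
which is at most $3\|m\|_{L^1(Q)}$ in absolute value. Also $\langle\vr,|\nabla\chi|^2\rangle=2\pi^2+O(\eps)$ uniformly in $t$. With \eqref{eq:flux}, this gives
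\begin{equation}\label{eq:gauss}
\Big|\int_0^T\theta_n\,\dd\beta_1\Big|\le C\big(1+\|u_n\|^2_{L^2_tW^{1,2}}\big)+o(1).
\end{equation}

In $L^2(0,T)$ we have $\theta_n\rightharpoonup0$ and $\|\theta_n\|^2\to T^3/6$. Pass to a subsequence along which the term $o(1)$ in \eqref{eq:gauss} tends to zero almost surely. By the Gram--Schmidt procedure we may also arrange that $\|\theta_n-\tilde\theta_n\|\le2^{-n}$ for an orthogonal sequence $(\tilde\theta_n)$.

The variables $\int_0^T\tilde\theta_n\,\dd\beta_1$ are independent centred Gaussians whose variances tend to $T^3/6$. They are therefore almost surely unbounded. They differ from $\int_0^T\theta_n\,\dd\beta_1$ by an almost surely summable sequence. The claim now follows from \eqref{eq:gauss}.
\end{proof}

\end{document}
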